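\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ul}{\underline{l}}
\newcommand{\ueta}{\underline{\eta}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Height functions and the size of Arthur packets]{Height functions and the size of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $O(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50 (primary); 05A16, 52B20 (secondary)}
\keywords{Arthur packet, height function, square ice, spanning tree}

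\begin{abstract}
We show that the members of an Arthur packet of a $p$-adic quasisplit symplectic or orthogonal group are given by the values, at the Jordan blocks, of the height functions of a twisted square ice model. This gives a nonvanishing criterion for M{\oe}glin's parametrization which needs neither recursion nor change of order. We use it to determine the logarithm of the size of every Arthur packet up to absolute constants, in terms of a minimal spanning tree on the Jordan blocks. In particular, the largest unipotent Arthur packet in rank $n$ has $\exp(\Theta(\sqrt{n\log n}))$ elements.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$. Throughout, $G$ is a split group $Sp(2n)$ or $SO(2n+1)$, or a quasisplit group $O(2n)$, over $F$. An Arthur parameter $\psi$ of $G$ is a sum of irreducible representations $\rho\otimes\nu_a\otimes\nu_b$ of $W_F\times SL(2,\mathbb{C})\times SL(2,\mathbb{C})$, where $\dim\nu_a=a$. The triples $(\rho,a,b)$ are its {\bf Jordan blocks}. Arthur \cite{Ar} attaches to $\psi$ a packet $\Pi_\psi$. For $O(2n)$ we mean the set denoted by $\Pi_\psi^{\Sigma_0}$ in \cite{Xu}. M{\oe}glin \cite{M1,M2} proved that $\Pi_\psi$ is multiplicity free, and that it is in bijection with the packet attached to the sum of those blocks which are self-dual of the same type as $\psi$. So we assume that all blocks are of this kind.

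For each $\rho$, list the blocks as $(\rho,a_i,b_i)$, $i\in I=\{1,2,\dots,|I|\}$, with repetitions, and put
\[
A_i=\frac{a_i+b_i}{2}-1,\qquad B_i=\frac{a_i-b_i}{2}.
\]
Note that $B_i$ may be negative. We number the blocks so that $(B_i,A_i)$ is lexicographically nondecreasing, and call this the {\bf standard order}. We use M{\oe}glin's parametrization in the form given by Atobe \cite[Theorem 1.2]{At}; see Section \ref{sec:even} for $O(2n)$. A datum $(\ul,\ueta)$ consists of integers $0\leqslant l_i\leqslant b_i/2$ and signs $\eta_i$, where $\eta_i$ is ignored if $l_i=b_i/2$, such that
\begin{equation}\label{eq:sign}
\prod_\rho\prod_i(-1)^{[b_i/2]+l_i}\eta_i^{b_i}=1.
\end{equation}
It determines a representation $\pi(\psi,\ul,\ueta)$, which is irreducible or zero. Each member of $\Pi_\psi$ comes from exactly one datum.

\begin{question}
For which data is $\pi(\psi,\ul,\ueta)$ nonzero, and how many such data are there?
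\end{question}

Xu \cite{Xu} answered the first part by a recursive procedure, based on a formula for the change of the data when two adjacent blocks are exchanged. Atobe \cite{At} deduced that it is enough to test adjacent blocks in all admissible orders (Theorem \ref{thm:known} below). Bo\v{s}njak and Stadler \cite{BS} simplified the notation of this criterion, and Hazeltine, Liu and Lo \cite{HLL} have extended Atobe's theory to even orthogonal groups. Huang \cite{Hu} found the same criterion for real unitary groups, and showed that it suffices to test each pair of ``neighbors'' in one order that makes them adjacent. With these results a given packet can be enumerated. As far as we know, the order of magnitude of $|\Pi_\psi|$ for general $\psi$ has not been determined.

To state our results, fix $\rho$ and let $\delta\in\{0,1\}$ be the common parity of the numbers $a_i+b_i$. We regard $p_i=(a_i,b_i)$ as a {\bf marked point} of
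\[
\Lambda=\{(a,b)\in\Z^2: a+b\equiv\delta \bmod 2\}.
\]
We draw $\Lambda$ as a square grid, with $B=(a-b)/2$ increasing to the right and $A=(a+b)/2-1$ increasing upwards. The grid distance is
\[
d(p,p')=|A-A'|+|B-B'|=\max(|a-a'|,|b-b'|).
\]
A vertex is {\bf interior} if $a,b\geqslant1$, and {\bf exterior} otherwise. A pair $i<j$ is {\bf visible} if the closed grid rectangle with opposite corners $p_i,p_j$ contains no marked point other than $p_i$ and $p_j$. This includes the case $p_i=p_j$. Put
\begin{equation}\label{eq:mu}
\mu_i=(-1)^{\sum_{j<i}(b_j-1)}\,\eta_i\,(b_i-2l_i),
\end{equation}
and let $s_i$ be the reflection $x\mapsto2\mu_i-x$ of $\Z$. Let $\beta_i=0$ if $a_i\geqslant b_i$, and $\beta_i=\delta$ otherwise. For $i<j$, let $k_1<\dots<k_t$ be the indices $k$ with $i<k<j$ and $A_k<\min(A_i,A_j)$, and put
\[
\Delta_{ij}(\mu)=\mu_i-s_{k_1}\cdots s_{k_t}\mu_j
=\mu_i+2\sum_{u=1}^t(-1)^u\mu_{k_u}-(-1)^t\mu_j .
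\]

We attach an isometry $g_{uv}$ of $\Z$ to each oriented edge $uv$ of the grid. It is the identity if the edge is vertical. If $v$ is to the right of $u$, then $g_{uv}=g_{vu}^{-1}$ is the product, in increasing order of $k$, of the $s_k$ for which $p_k$ lies strictly below $v$ in its column. Let $h_0(a,b)\in\{0,1\}$ be the parity of $b$. A {\bf height function} for $\mu$ is a map $h:\Lambda\to\Z$ such that
\[
h(p_i)=\mu_i\ \text{ for all } i,\qquad h=h_0\ \text{ on the exterior},\qquad |h(u)-g_{uv}h(v)|=1\ \text{ for all edges } uv .
\]

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\pi(\psi,\ul,\ueta)\neq0$.
\item For every $\rho$,
\begin{align}
|\mu_i-\beta_i|&\leqslant\min(a_i,b_i)&&\text{for all } i,\label{eq:one}\\
|\Delta_{ij}(\mu)|&\leqslant d(p_i,p_j)&&\text{for all } i<j.\label{eq:two}
\end{align}
\item For every $\rho$, \eqref{eq:one} holds, and \eqref{eq:two} holds for the visible pairs.
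\item For every $\rho$, there exists a height function for $\mu$.
\end{enumerate}
\end{theorem}

Conditions (2) and (3) put the criteria of Xu, Atobe and Huang in closed form. Condition (4) is of a different kind. It is local, so it can be used to construct many members of a packet at once. This leads to an answer to the second part of the question.

Let $S$ be the set of distinct marked points for $\rho$. Consider the complete graph on $S\sqcup\{\partial\}$, in which the edge $pp'$ has length $d(p,p')$ and the edge from $(a,b)$ to $\partial$ has length $\min(a,b)$. Define
\[
\tau_\rho=\min_T\prod_{e\in T}\bigl(1+\text{length}(e)\bigr),\qquad \tau(\psi)=\prod_\rho\tau_\rho ,
\]
where $T$ runs over the spanning trees. The minimum is attained by any minimal spanning tree. Let $r(\psi)$ be the number of distinct Jordan blocks of $\psi$.

\begin{theorem}\label{thm:size}
There are absolute constants $c,\kappa>0$ such that, for all $G$ and $\psi$,
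\[
\tfrac12\max\bigl(c^{\,r(\psi)}\tau(\psi),\ \tau(\psi)^\kappa\bigr)\ \leqslant\ |\Pi_\psi|\ \leqslant\ \tau(\psi).
\]
\end{theorem}

Thus $\log(2|\Pi_\psi|)$ is comparable to $\log\tau(\psi)$ for every nonzero $\psi$. The number of data can be far larger. For the blocks $(\rho,b+2i,b)$, $1\leqslant i\leqslant r$, there are about $(b+1)^r/2$ data, while $\tau(\psi)=3^{r-1}(b+1)$. Our constants are very small, and we have not tried to optimize them. However, a loss which is exponential in $r(\psi)$ cannot be avoided in the lower bound (Example \ref{ex:ice}).

\begin{corollary}\label{cor:growth}
Let $G$ be split of rank $n\geqslant2$. As $\psi$ runs over the Arthur parameters of $G$ which are trivial on the inertia group,
\[
\log\max_\psi|\Pi_\psi|\asymp\sqrt{n\log n},
\]
with absolute implied constants.
\end{corollary}

If only tempered parameters are allowed, the left side is $O(\sqrt n)$, since there are then $O(\sqrt n)$ distinct blocks.

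Theorem \ref{thm:main} is proved in Sections \ref{sec:order} and \ref{sec:height}. The main work is the lower bound in Theorem \ref{thm:size}. In Section \ref{sec:ice} we construct members of the packet which lie well inside the polytope defined by \eqref{eq:one} and \eqref{eq:two}. In Section \ref{sec:volume} we estimate the volume of the corresponding centered polytope. The two are combined in Section \ref{sec:size}. The appendix recovers the number $1651$ computed in \cite{Xu}, and gives packets which are counted by square ice.

\section{Conventions}

\subsection{The known criterion}
Fix $\rho$. Write $i\ll j$ if $A_i<A_j$ and $B_i<B_j$. A total order on $I$ is {\bf admissible} if $i$ precedes $j$ whenever $i\ll j$. For any admissible order we define $\mu$ by \eqref{eq:mu}, summing over the indices which precede $i$. Recording $(l_i,\eta_i)$ by one signed integer, and the resulting forms \eqref{eq:adj} and \eqref{eq:exchange} of Xu's formulas, are not new; see \cite{BS}, and \cite{Hu} for equivalent coordinates. We recall the translation.

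Let $i,j$ be adjacent. Xu's necessary conditions \cite[Lemmas 5.5--5.7]{Xu} have two cases, according as $\mu_i,\mu_j$ have equal or opposite signs. If $A_i\leqslant A_j$ and $B_i\leqslant B_j$, they are
\[
A_j-l_j\geqslant A_i-l_i\ \text{ and }\ B_j+l_j\geqslant B_i+l_i,\qquad\text{respectively}\qquad B_j+l_j>A_i-l_i .
\]
If $[B_i,A_i]\subseteq[B_j,A_j]$, they are $0\leqslant l_j-l_i\leqslant b_j-b_i$, respectively $l_i+l_j\geqslant b_i$. After substituting $2l=b-|\mu|$, every case becomes
\begin{equation}\label{eq:adj}
|\mu_i-\mu_j|\leqslant d(p_i,p_j).
\end{equation}

Two adjacent indices can be switched exactly when their segments are nested, say $[B_i,A_i]\subseteq[B_j,A_j]$. Assume \eqref{eq:adj}. The three cases of the change of order formula \cite[Theorem 6.1]{Xu} replace $|\mu_j|$ by $|\mu_j|+2|\mu_i|$, $|\mu_j|-2|\mu_i|$ and $2|\mu_i|-|\mu_j|$. With the signs included, this formula and its inverse both read
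\begin{equation}\label{eq:exchange}
\mu_j'=2\mu_i-\mu_j,\qquad \mu_k'=\mu_k\quad(k\neq j).
\end{equation}
We call the switch together with \eqref{eq:exchange} an {\bf exchange}.

Finally, Atobe's condition $(\star)$ is $B_i+l_i\geqslant0$ when $\delta=0$. When $\delta=1$, it is $B_i+l_i\geqslant-1/2$ if $\eta_i=(-1)^{\sum_{j<i}a_j}$, and $B_i+l_i\geqslant1/2$ otherwise. In both cases it says $|\mu_i-\delta|\leqslant a_i$. This inequality and $|\mu_i|\leqslant b_i$ are together equivalent to \eqref{eq:one}. Since \eqref{eq:adj} and \eqref{eq:exchange} are unaffected by a common shift of all the segments, the known criterion takes the following form.

\begin{theorem}[{\cite{Xu}, \cite[Theorems 1.3 and 1.4]{At}}]\label{thm:known}
We have $\pi(\psi,\ul,\ueta)\neq0$ if and only if, for every $\rho$, \eqref{eq:one} holds in the standard order and
\begin{enumerate}
\item[(N)] after any finite sequence of exchanges, all adjacent pairs satisfy \eqref{eq:adj}.
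\end{enumerate}
\end{theorem}

\subsection{Even orthogonal groups}\label{sec:even}
Let $G=O(2n)$. Replace the representations $\rho$ in $\psi$ by distinct self-dual irreducible representations of the opposite type; there are infinitely many of each type. This gives a parameter $\psi'$ of a split odd orthogonal group. M{\oe}glin's data, their sign condition, and the procedure of \cite[Section 8]{Xu} depend only on the multisets of pairs $(a,b)$, and not on the group or on $\rho$. Hence they give a bijection $\Pi_\psi\cong\Pi_{\psi'}$, and we label $\Pi_\psi$ through it. For the dictionary between M{\oe}glin's labels and Atobe's, see \cite[Theorem 6.6]{At}. From now on we may assume that $G$ is $Sp(2n)$ or $SO(2n+1)$.

\subsection{Signs}\label{sec:signs}
Let $m(p)$ be the multiplicity of $p\in S$. We call $p$ {\bf odd} or {\bf even} according to the parity of $m(p)$, and we put $r=|S|$. Let $E=E_\rho$ be the set of $\mu\in\Z^I$ with $\mu_i\equiv b_i \bmod 2$ which satisfy \eqref{eq:one} and \eqref{eq:two}. Let $\varepsilon(\mu)$ be the inner product in \eqref{eq:sign}, and let $E^\pm\subseteq E$ be the subset where $\varepsilon=\pm1$.

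The $i$-th factor of $\varepsilon(\mu)$ equals $(-1)^{\lfloor\eta_i(b_i-2l_i)/2\rfloor}$. So it changes sign when $\mu_i$ changes by $2$. Two consecutive equal blocks with the same value of $\mu$ have equal factors. Hence $E=E^+$ if all marked points are even.

\section{Change of order}\label{sec:order}

The next proposition and Theorem \ref{thm:known} give the equivalence of (1) and (3) in Theorem \ref{thm:main}. The proof uses products in the infinite dihedral group which are invariant under exchanges. A product of this kind over all of $I$ appears, as the operation $\ast$, in \cite[Section 6.1]{Xu}.

\begin{proposition}
Condition {\rm(N)} holds if and only if \eqref{eq:two} holds for all visible pairs.
\end{proposition}

\begin{proof}
Either condition implies that $\mu_i=\mu_j$ whenever $p_i=p_j$. So we assume this. Then $\Delta_{ij}(\mu)$ depends only on $p_i$ and $p_j$.

Let $i<j$ be visible. An index $k$ between $i$ and $j$ with $p_k\neq p_i,p_j$ is either \emph{low}, with $A_k<\min(A_i,A_j)$, or \emph{high}, with $A_k>\max(A_i,A_j)$. A low segment is strictly contained in that of $i$, and in the high segments preceding it. A high segment strictly contains that of $j$.

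Assume (N). We may suppose that $p_i\neq p_j$, that $i$ is the last index of $p_i$, and that $j$ is the first index of $p_j$. Move the low indices $k_1,\dots,k_t$ in turn to the place just before $i$. Then move $j$ past the high indices. Now $i,j$ are adjacent, with values $s_{k_t}\cdots s_{k_1}\mu_i$ and $\mu_j$. So \eqref{eq:adj} gives \eqref{eq:two}.

Conversely, assume \eqref{eq:two} for visible pairs. Let $\mu'$ be obtained by a sequence of exchanges, and let $i,j$ be adjacent in the resulting order.

{\bf Step one: the pair is visible.} Say $i<j$. We show that $|\mu_i'-\mu_j'|=|\Delta_{ij}(\mu)|$, by induction on the number of exchanges. By the induction hypothesis, any exchange of two equal segments in the sequence involved two equal values.

Call $D\subseteq I$ \emph{closed} if, together with any index, it contains all the indices whose segments are strictly contained in its segment. Let $w_D$ be the product of the reflections in the current values $\mu_k$, $k\in D$, taken in the current order. An exchange conjugates the reflection of the larger segment by that of the smaller one, so it preserves the product of the two. It follows that $w_D$ is constant along our sequence if $D$ is closed.

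Let $D$ consist of the indices other than $i,j$ whose segments are strictly contained in that of $i$ or that of $j$. Then $D\cup\{i,j\}$ is closed. By visibility, so is $D$. In the final order, $w_{D\cup\{i,j\}}w_D^{-1}$ is a translation by $\pm2(\mu_i'-\mu_j')$. In the standard order write $w_{D\cup\{i,j\}}=xs_iys_jz$ and $w_D=xyz$. Then the same element is $xs_i(ys_jy^{-1})x^{-1}$, which is a translation by $\pm2(\mu_i-y\mu_j)$. Here $y$ is the product over the low indices, possibly preceded by copies of $s_i$ and followed by copies of $s_j$. Therefore $|\mu_i-y\mu_j|=|\Delta_{ij}(\mu)|$.

{\bf Step two: the general case.} We prove \eqref{eq:adj} by induction on $d(p_i,p_j)$, for all sequences of exchanges at once. Say $i$ comes just before $j$ in the current order. Call $k$ \emph{inner} if $p_k$ lies in the rectangle spanned by $p_i,p_j$ and differs from both. By Step one, we may suppose that there is an inner index. Suppose that one precedes $i$, and let $k$ be the last such. The case where one follows $j$ is symmetric.

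Suppose that $k\ll k'$ for some $k'$ which comes after $k$ and before $j$. Then $A_{k'}>\min(A_i,A_j)$ and $B_{k'}>\min(B_i,B_j)$. By admissibility, neither $i\ll k'$ nor $j\ll k'$. This forces $B_{k'}\leqslant\max(B_i,B_j)$, $A_{k'}\leqslant\max(A_i,A_j)$ and $p_{k'}\neq p_i,p_j$. So $k'$ is inner, contrary to the choice of $k$.

Hence we can move $k$ to the place just before $i$, without changing $\mu_i'$ and $\mu_j'$. Let $x$ be its value there. We can also exchange $k$ with $i$. It then has a value $x'\in\{x,2\mu_i'-x\}$ and is adjacent to $j$. By induction,
\[
|\mu_i'-\mu_j'|\leqslant|\mu_i'-x'|+|x'-\mu_j'|=|\mu_i'-x|+|x'-\mu_j'|\leqslant d(p_i,p_k)+d(p_k,p_j)=d(p_i,p_j).\qedhere
\]
\end{proof}

\section{Height functions}\label{sec:height}

For a grid path $\gamma=(v_0,\dots,v_t)$, put $|\gamma|=t$ and $g_\gamma=g_{v_0v_1}\cdots g_{v_{t-1}v_t}$. If $h$ is defined at both ends, we call $|h(v_0)-g_\gamma h(v_t)|$ the {\bf variation} along $\gamma$. It is unchanged when $\gamma$ is reversed, and it is subadditive under concatenation.

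For $i<j$, let $\gamma_{ij}$ be the shortest path from $p_i$ to $p_j$ whose horizontal steps all lie in the row $A=\min(A_i,A_j)$. Its variation is $|\Delta_{ij}(\mu)|$. The vertical path from $p_i$ down to the first exterior vertex has length $\min(a_i,b_i)$ and variation $|\mu_i-\beta_i|$. So (4) implies (2) in Theorem \ref{thm:main}. Clearly (2) implies (3). It remains to prove that (3) implies (4).

Suppose that $\mu_i$ depends only on $p_i$. The definition of $g_{uv}$ gives the following rule.
\begin{enumerate}
\item[(H)] Move a path across a unit square, by interchanging two consecutive perpendicular steps. If the lower right corner of the square is unmarked, then $g_\gamma$ does not change. If this corner is $p_k$, take that one of the two paths which visits it, and insert $s_k^{m(p_k)}$ at this visit. The result is the product for the other path.
\end{enumerate}
In particular, the variation does not change if this visit is at an end of the path.

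\begin{lemma}\label{lem:tight}
Let $S\subseteq\Omega\subseteq\Lambda$, and let $h:\Omega\to\Z$ satisfy $h(p_i)=\mu_i$. Call a path with both ends in $\Omega$ bad if its variation exceeds its length. Let $\gamma$ be a shortest bad path. Then every path obtained by permuting the steps of $\gamma$ is bad, and meets $\Omega$ only at its ends. Moreover, $\gamma$ has no two opposite steps.
\end{lemma}

\begin{proof}
By subadditivity, a shortest bad path has no intermediate vertex in $\Omega$. It has no two consecutive opposite steps, since these could be deleted.

Let $\gamma'$ be obtained by interchanging two consecutive perpendicular steps, and let $v$ be its new vertex. Suppose that $v\in\Omega$. Any reflection inserted at $v$ in (H) fixes $h(v)$. So the variation along $\gamma$ is at most the sum of the variations along the two parts of $\gamma'$, and one of these parts is bad. This is impossible. Hence $v\notin\Omega$. Now a marked corner of the square can only be an end of $\gamma$, so $\gamma'$ is bad by (H).

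Repeating this proves the first assertion. If $\gamma$ had two opposite steps, a permutation would make them consecutive.
\end{proof}

\begin{proof}[Proof that {\rm(3)} implies {\rm(4)}]
Let $\Omega$ consist of the marked and the exterior vertices, with the prescribed values of $h$. We claim that there is no bad path. Otherwise take a shortest one, $\gamma$, with as few horizontal steps as possible.

Suppose both ends of $\gamma$ are marked. The permutations of $\gamma$ cover the rectangle spanned by the ends. By Lemma \ref{lem:tight}, the ends form a visible pair and the corresponding $\gamma_{ij}$ is bad. This contradicts (3).

So we may suppose that $\gamma$ ends at an exterior vertex $v$. If $\gamma$ has a horizontal step, move it to the end. The vertex $u$ before $v$ is interior, since an edge between two exterior vertices is not bad. If $uv$ is horizontal, then the vertex $u^-$ below $u$ is exterior, $g_{uv}$ is the identity, and $h_0(u^-)=h_0(v)$. Replacing $v$ by $u^-$ gives a bad path with fewer horizontal steps. Hence $\gamma$ is vertical, and it descends from a marked point to the first exterior vertex. This contradicts \eqref{eq:one} and proves the claim.

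We now extend $h$ one vertex at a time, as in McShane's extension of Lipschitz functions \cite{Mc}. Suppose that $h$ is defined on a set $\Omega$, that $h\equiv b \bmod 2$, and that there is no bad path. Let $v\notin\Omega$. For each path $\gamma$ from $v$ to a vertex $q\in\Omega$, consider the interval with center $g_\gamma h(q)$ and radius $|\gamma|$. Any two of these intervals meet, because the path $\gamma^{-1}\gamma'$ is not bad. Their endpoints all have the parity of $b(v)$. Let $h(v)$ be the largest left endpoint. Then no path from $v$ to $\Omega$ is bad. By Lemma \ref{lem:tight}, a shortest bad path cannot be closed. So there is no bad path for $\Omega\cup\{v\}$.

Continuing in this way, we define $h$ on $\Lambda$. The variation along each edge is odd and at most $1$, so $h$ is a height function.
\end{proof}

This proves Theorem \ref{thm:main}. Consequently
\begin{equation}\label{eq:packet}
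\Pi_\psi\cong\Bigl\{(\mu_\rho)\in\prod_\rho E_\rho:\ \prod_\rho\varepsilon(\mu_\rho)=1\Bigr\}.
\end{equation}
From now on we regard $E$ as a subset of $\Z^S$, and $\Delta_{ij}$ as a linear form on $\Z^S$.

\section{Construction of elements in the packets}\label{sec:ice}

Orient the edges to the right and upwards. For a height function $h$, put $\omega(uv)=g_{uv}h(v)-h(u)\in\{\pm1\}$. For a vertical edge $e$, let $\chi(e)=(-1)^k$, where $k$ is the total multiplicity of the marked points in its column at or below its lower end. Then every unit square satisfies the twisted ice rule
\begin{equation}\label{eq:ice}
\omega(\text{left})+\omega(\text{top})-\omega(\text{bottom})-\chi(\text{right})\,\omega(\text{right})=0 .
\end{equation}
Its coefficients do not depend on $\mu$.

Call an edge {\bf active} if it has an interior end. Conversely, let $\omega$ be a $\pm1$-valued solution of \eqref{eq:ice} which agrees with the increments of $h_0$ on the inactive edges. Define $h$ by summing $\omega$ up the columns, starting from $h_0$, and put $\mu_i=h(p_i)$. The numbers $g_{uv}h(v)-h(u)$ also satisfy \eqref{eq:ice}, so they equal $\omega(uv)$ by induction on the row. Thus $\mu\in E$. For this conclusion it is enough to have $\omega$ up to some row above all the marked points, since the paths used to derive \eqref{eq:one} and \eqref{eq:two} stay below that row. A similar relation between ice configurations and lattice points of a polytope, for curves on surfaces, was found by Cossarini and Dehornoy \cite{CD}.

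A {\bf strand} is the vertex set of a grid path in the interior which has no two opposite steps, and which is either finite or has infinitely many upward steps. A single interior vertex is a strand. The {\bf weight} of a strand is the total multiplicity of its marked points.

\begin{lemma}\label{lem:strand}
Let $U_1,\dots,U_k$ be strands at mutual distance at least $3$. Suppose that the finite ones have even weight. Then there are elements $\mu^J\in E$, for $J\subseteq\{1,\dots,k\}$, with the following properties.
\begin{enumerate}
\item Modulo $4$, $\mu^J_p-\mu^\emptyset_p$ is $2$ if $p\in\bigcup_{j\in J}U_j$, and $0$ otherwise.
\item Each $\mu^J$ has a height function, defined up to a row above all the marked points and finite strands, such that the variation along a path $(x,u,y)$ is zero whenever $u$ is unmarked and $\{u\}$ is one of the $U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
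Choose a row $M$ above the marked points, the finite strands, and the initial points of the infinite strands. Discard everything above this row. Let $\Gamma$ be the following dual graph. Its vertices are the unit squares and one more vertex $\infty$. Its edges are the active edges, each joining the two squares which contain it. An edge in row $M$ joins the square below it to $\infty$.

The edges with exactly one end in $U_j$ form a simple cycle $\partial U_j$ of $\Gamma$, which passes through $\infty$ if $U_j$ is infinite. These cycles have no common edge. We choose $\omega$ on $\partial U_j$ so that, in each square on the cycle, the two corresponding terms of \eqref{eq:ice} cancel. If $U_j$ is infinite there is no obstruction, because nothing is required at $\infty$. Suppose $U_j$ is finite. If $\chi$ were trivial, the increments of the indicator function of $U_j$ would be a solution. So the obstruction is the product of $\chi$ over the vertical edges of $\partial U_j$. This product is $(-1)^{\text{weight}}=1$. In both cases there are two opposite choices.

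Let $\Gamma'$ be obtained from $\Gamma$ by deleting the edges of these cycles. We claim that every square $f$ which is not isolated in $\Gamma'$ is connected to $\infty$. It is enough to reach a higher square, or $\infty$. The top edge $uv$ of $f$ is active, and we may suppose that it was deleted. Say $u\in U=U_j$ and $v\notin U$. Let $u^-,v^-$ be the vertices below $u,v$. If $v$ were exterior, then $u^-$ and $v^-$ would be exterior and $f$ would be isolated. So $v$ is interior.
\begin{itemize}
\item Suppose $v^-\notin U$. Cross the edge $vv^-$, and then the top edge of the next square. Neither edge has an end in $U$, because $U$ meets each row in an interval. Neither has an end in another strand, because all their ends are within distance $2$ of $u$.
\item Suppose $v^-\in U$. Then $u^-\in U$, and we cross the edge $uu^-$. The vertex $u^-$ has no third neighbor in $U$. So either the top edge of the new square belongs to $\Gamma'$, or the first case applies to that square.
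\end{itemize}
This proves the claim.

Every square has $0$, $2$ or $4$ active edges, and the terms of \eqref{eq:ice} from its inactive edges add up to zero, with one exception. When $\delta=1$, the square $f_0$ whose top corners are $(1,2)$ and $(2,1)$ has three active edges. Hence $\Gamma'$ has an Euler trail which ends at $\infty$, and starts at $\infty$ if $\delta=0$ and at $f_0$ if $\delta=1$. Choose $\omega$ successively along the trail, so that consecutive edges cancel in \eqref{eq:ice} at each square. If $\delta=1$, let the first edge cancel the inactive edge of $f_0$.

We obtain a solution of \eqref{eq:ice}, and so an element $\mu^\emptyset\in E$. Changing the sign of $\omega$ on $\partial U_j$ for $j\in J$ gives $\mu^J$. The column below $p$ contains an odd number of edges of $\partial U_j$ exactly when $p\in U_j$. This proves (1). If $U_j=\{u\}$ with $u$ unmarked, the cancellation along $\partial U_j$ says that $g_{ux}h(x)$ is the same for the four neighbors $x$ of $u$. This proves (2).
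\end{proof}

Suppose there is an odd point, and let $(a_0,b_0)$ be a highest one. Let $Z$ be the infinite strand starting there whose steps go alternately up and right. Let $Z'$ be the one whose steps go alternately up and left. Both have odd weight. We have $b\in\{b_0,b_0+1\}$ on $Z$, and $a\in\{a_0,a_0+1\}$ on $Z'$. By Section \ref{sec:signs}, adding a strand of odd weight to $J$ changes the sign $\varepsilon(\mu^J)$. In particular $E^+$ and $E^-$ are both nonempty. Define
\[
e_\rho=\begin{cases}2\min(|E^+|,|E^-|)&\text{if there is an odd point},\\ |E|&\text{otherwise}.\end{cases}
\]
Then $e_\rho\geqslant2$. In the second case this follows by taking one marked point as a strand.

\begin{proposition}\label{prop:slack}
The number $e_\rho$ is at least the number of $\xi\in\Z^S$ such that
\begin{equation}\label{eq:small}
|\xi_{p_i}|\leqslant\frac{\min(a_i,b_i)}{100}\ \text{ for all } i,\qquad |\Delta_{ij}(\xi)|\leqslant\frac{d(p_i,p_j)}{100}\ \text{ for all visible pairs}.
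\end{equation}
\end{proposition}

\begin{proof}
The vertices with $2A+B\in\delta/2+5\Z$ have mutual distance at least $3$. Any five consecutive vertices of a row or column include one of them. Take as strands those which are interior, unmarked, and not higher than the highest marked point. If there is an odd point, add the strand $Z$ and discard the vertices within distance $2$ of it. At most two vertices are discarded from any row or column, since $b$ takes only six values within distance $2$ of $Z$. Lemma \ref{lem:strand} gives $\mu\in E$, whose sign can be prescribed if there is an odd point.

Let $i<j$ be visible, and put $d=d(p_i,p_j)$. Consider the shortest path from $p_i$ to $p_j$ whose horizontal steps lie in the row $\max(A_i,A_j)$. It stays in the interior, and by (H) its variation is $|\Delta_{ij}(\mu)|$. One of its two legs has length at least $d/2$. So the intermediate vertices of that leg include at least $d/10-3$ of our one-point strands. By Lemma \ref{lem:strand}(2), each of them saves $2$ in the variation. Hence
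\[
|\Delta_{ij}(\mu)|\leqslant\tfrac45d+6 .
\]
Let $\xi$ satisfy \eqref{eq:small}. If $d<100$, then the integer $\Delta_{ij}(\xi)$ is zero. If $d\geqslant100$, then $\frac45d+6+\frac{4}{100}d\leqslant d$. In both cases $\mu+4\xi$ satisfies \eqref{eq:two} for this pair.

The same argument, applied to the vertical path below $p_i$, gives \eqref{eq:one} for $\mu+4\xi$ when $p_i$ is the lowest marked point of its column. The other inequalities \eqref{eq:one} follow by adding those for consecutive marked points of a column. By Theorem \ref{thm:main}, $\mu+4\xi\in E$. It has the same sign as $\mu$.
\end{proof}

\section{A volume estimate}\label{sec:volume}

In this section we work in the quadrant $Q=\{(a,b)\in\R^2:a,b\geqslant0\}$ with its Euclidean metric. We allow $S$ to be any set of $r$ points in the interior of $Q$, with any multiplicities $m(p)$. Let $\LL$ be the local system on $Q\setminus S$ with fibre $\Z$ and monodromy $(-1)^{m(p)}$ around $p$.

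Let $Y$ be the union of $S\cup\partial Q$ and finitely many line segments, and suppose that its components are simply connected. Put
\[
H(Y)=H_1(Q\setminus Y,\ N\setminus Y;\ \LL),
\]
where $N$ is a thin regular neighborhood of $Y$. An {\bf arc} is a piecewise linear path which meets $Y$ exactly at its ends, together with a generator of $\LL$ along it. It defines a class in $H(Y)$. Any system of disjoint simple arcs which joins the components of $Y$ into a tree is a $\Z$-basis of $H(Y)$. Indeed, $Q\setminus Y$ deformation retracts onto the union of these arcs with $N\setminus Y$.

Let $H=H(S\cup\partial Q)$ and $V=\operatorname{Hom}(H,\R)$. Normalize the volume on $V$ so that $\operatorname{Hom}(H,\Z)$ has covolume $1$. Consider the symmetric convex body
\[
P=\{\xi\in V:\ |\xi(\gamma)|\leqslant\text{length}(\gamma)\text{ for all arcs }\gamma\}.
\]

\begin{proposition}\label{prop:volume}
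We have
\[
\vol(P)\geqslant10^{-12r}\min_T\prod_{e\in T}|e| .
\]
Here $T$ runs over the spanning trees on $S\sqcup\{\partial Q\}$, and $|e|$ is the Euclidean distance between the ends of $e$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. As in Bor\r{u}vka's algorithm for minimal spanning trees, we merge a fixed proportion of the points with their nearest neighbors.

{\bf Step one: the points to be merged.} For $p\in S$, let $\bar p$ be a nearest point of $(S\setminus\{p\})\cup\partial Q$. Let $\sigma_p$ be the segment from $p$ to $\bar p$, and let $d_p$ be its length. Each component of the graph on $S$ with edges $p\bar p$ has at most one cycle, so this graph can be colored with three colors. Take a largest color class, and divide it in two according to the slope of $\sigma_p$. After interchanging $a$ and $b$ if necessary, we find $R\subseteq S$ with $|R|\geqslant r/6$ such that, for all $p\in R$,
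\[
\bar p\notin R\qquad\text{and}\qquad|b(p)-b(\bar p)|\leqslant|a(p)-a(\bar p)| .
\]

For $p\in R$, let $D_p$ be the union of the open discs with center $z\in\sigma_p\setminus\{\bar p\}$ and radius $|z-\bar p|/8$. It is convex, and it lies in the open disc of radius $d_p$ about $p$. We claim that the sets $D_p$ are disjoint.

Put $\phi_p(x)=d_p-|x-p|$. Let $q\in R\setminus\{p\}$, and let $z\in\sigma_p$ have distance $t>0$ from $\bar p$. We know that $|q-\bar p|\geqslant d_q$ and $|q-p|\geqslant\max(d_p,d_q)$. If the triangle $p\bar pq$ has an angle at least $\pi/2$ at $p$, then $|z-q|\geqslant|p-q|$, so $\phi_q(z)\leqslant0$. Otherwise its angle at $\bar p$, which is at least its angle at $q$, exceeds $\pi/4$. Then $|z-q|\geqslant|\bar p-q|-t/\sqrt2$. In both cases $\phi_q(z)\leqslant t/\sqrt2$, while $\phi_p(z)=t$. Since $1/\sqrt2+1/8<7/8$, we get $\phi_p>\phi_q$ on $D_p$. By symmetry $\phi_q>\phi_p$ on $D_q$, and the claim follows.

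{\bf Step two: merging.} Let $S'=S\setminus R$, with multiplicities
\[
m'(q)=m(q)+\sum_{p\in R,\ \bar p=q}m(p).
\]
Define $\LL',H',V',P'$ accordingly. Let $Y=S\cup\partial Q\cup\bigcup_{p\in R}\sigma_p$. The local systems $\LL$ and $\LL'$ are isomorphic on $Q\setminus Y$. By inclusion and excision we get maps
\[
H\longrightarrow H(Y)\longleftarrow H' .
\]
Choose disjoint simple arcs from $\partial Q$ to the points of $S'$ which avoid the segments $\sigma_p$. They form bases of $H'$ and of $H(Y)$. Together with the $\sigma_p$, $p\in R$, they form a basis of $H$. So we have an exact sequence
\[
0\longrightarrow V'\longrightarrow V\longrightarrow\R^R\longrightarrow0,\qquad\xi\longmapsto(\xi(\sigma_p))_{p\in R},
\]
which is also exact on the integral lattices.

We claim that $P'\subseteq17P$. Take an arc for $S$ in general position. Its class in $H(Y)$ is the sum of the classes of the pieces into which the $\sigma_p$ cut it. Consider a piece of length $\ell$ with an end $z\in\sigma_p\setminus\{\bar p\}$. If the piece stays in $D_p\cup\{\bar p\}$, then its class is zero. Otherwise $|z-\bar p|\leqslant8\ell$, and we can prolong the piece along the side of $\sigma_p$ to $\bar p$ without changing its class. So every piece with nonzero class is equivalent to an arc for $S'$ of length at most $17\ell$, up to an arbitrarily small error. This proves the claim.

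{\bf Step three: the remaining directions.} We construct a linear map $\theta:\R^R\to V$ such that
\begin{equation}\label{eq:theta}
\theta([-1,1]^R)\subseteq5P,\qquad\bigl|\det\bigl(\R^R\xrightarrow{\ \theta\ }V\to\R^R\bigr)\bigr|=\prod_{p\in R}\frac{d_p}{20}.
\end{equation}
In this step, ``vertical'' and ``up'' refer to the direction of the $b$-axis. Finitely many disjoint convex sets in the plane can be ordered so that, whenever a vertical line meets two of them, the lower one comes first \cite{GY}. We order $R$ by applying this to the sets $D_p$.

Put $t_p=d_p/20$. The box $W_p=p+[-t_p,t_p]\times[-2t_p,2t_p]$ lies in $D_p$. For $0<t<t_p$ define curves as follows:
\begin{align*}
p\text{ even}:\quad&C_{p,t}=\partial\bigl(p+[-t,t]\times[-2t,2t]\bigr),\\
p\text{ odd}:\quad&C_{p,t}=\partial\bigl(p+[-t,t]\times[-2t,\infty)\bigr),\qquad C'_{p,t}=\partial\bigl(p+[-t,t]\times[2t,\infty)\bigr).
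\end{align*}
For all but finitely many $t$ these curves avoid $S$, and $\LL$ is trivial along them. With an orientation and a generator of $\LL$, each of them defines an element of $V$ by intersection with arcs. We make these choices continuously in $t$ within $W_p$.

Let $p$ be odd. Trivialize $\LL$ on the upper half of $W_p$, and continue this trivialization up the vertical rays. We orient the rays upwards. The choices can be made so that $C'_{p,t}$ has coefficients $(-1,1)$ on its left and right rays, and $C_{p,t}$ has coefficients $(1,1)$. The difference comes from the monodromy $-1$ around $p$.

For $x\in\R^R$ we put
\[
\theta(x)=\sum_{p\text{ even}}x_p\int_0^{t_p}C_{p,t}\,dt+\sum_{p\text{ odd}}\int_0^{t_p}\bigl(u_p(t)\,C_{p,t}+v_p(t)\,C'_{p,t}\bigr)\,dt ,
\]
where the step functions $u_p,v_p$ are defined successively in the order of $R$. The rays of earlier curves which lie on the line $a=a(p)\pm t$ start below $W_p$. Let $\alpha_\pm(t)$ be their total coefficient, and put
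\[
u_p=x_p-\frac{\alpha_-+\alpha_+}{2},\qquad v_p=\frac{\alpha_--\alpha_+}{2}.
\]
Once the curves of $p$ have been added, the total coefficient on both lines above $W_p$ is $x_p$. So, by induction, $\alpha_\pm(t)$ is either $0$ or $\pm x_q$ for an earlier $q$. The map $\theta$ is linear.

Suppose $x\in[-1,1]^R$. Then $|\alpha_\pm|\leqslant1$ and $|u_p|+|v_p|\leqslant2$. Curves of later points do not enter $D_p$. Hence the total coefficient of the vertical parts of all the curves is everywhere at most $3$ in absolute value. The horizontal parts lie in the disjoint boxes $W_p$, and their coefficients are at most $2$ in absolute value. Therefore, for every arc $\gamma$,
\[
|\theta(x)(\gamma)|\leqslant\int_\gamma\bigl(3\,|da|+2\,|db|\bigr)\leqslant5\,\text{length}(\gamma).
\]

By the condition on its slope, $\sigma_p$ crosses each $C_{p,t}$ exactly once, always with the same sign, and it misses $C'_{p,t}$. Curves of later points do not meet $\sigma_p\setminus\{\bar p\}$. So $\theta(x)(\sigma_p)$ equals $\pm t_px_p$ plus a linear form in the earlier $x_q$. This proves \eqref{eq:theta}.

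{\bf Step four: conclusion.} By convexity, $P$ contains $\frac1{34}P'+\frac1{10}\theta([-1,1]^R)$. Hence
\[
\vol(P)\geqslant34^{-|S'|}\vol(P')\prod_{p\in R}\frac{d_p}{100}\geqslant10^{-2r}\vol(P')\prod_{p\in R}d_p .
\]
Adding the edges $p\bar p$, $p\in R$, to a spanning tree for $S'$ gives a spanning tree for $S$. Since $2r+12|S'|\leqslant12r$, the proposition follows from the induction hypothesis.
\end{proof}

\section{Size of the packets}\label{sec:size}

We return to the marked points of $\psi$, and to the directions of the grid $\Lambda$.

\subsection{Upper bound}
Let $T$ be a spanning tree on $S\sqcup\{\partial\}$. Attach the linear form $\Delta_{ij}$ to an edge $p_ip_j$, and the form $\mu\mapsto\mu_i$ to an edge $p_i\partial$. Modulo $2$, these $r$ forms are the rows of the incidence matrix of $T$ with the column of $\partial$ deleted. So their determinant is odd, and they determine $\mu$. On $E$, the form attached to an edge of length $d$ has fixed parity and lies in an interval of length $2d$. Thus it takes at most $d+1$ values. Hence $|E_\rho|\leqslant\tau_\rho$, and \eqref{eq:packet} gives $|\Pi_\psi|\leqslant\tau(\psi)$.

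\subsection{Lower bounds}
If no $\rho$ has an odd point, the sign condition in \eqref{eq:packet} holds automatically. Otherwise we can satisfy it using one $\rho$ which has an odd point. In both cases
\[
2|\Pi_\psi|\geqslant\prod_\rho e_\rho .
\]
So the next two propositions complete the proof of Theorem \ref{thm:size}.

\begin{proposition}\label{prop:first}
We have $e_\rho\geqslant c^r\tau_\rho$ with $c=10^{-15}$.
\end{proposition}

\begin{proof}
For $p\in S$, let $\lambda_p$ be an arc which runs from $\partial Q$ up the grid column of $p$, passing just to the right of the lower marked points. We take these arcs disjoint, and we use a fixed generator of $\LL$ along $\partial Q$. They form a basis of $H$, and their initial points occur along $\partial Q$ in the standard order. The coordinates $\xi_p=\xi(\lambda_p)$ identify $\operatorname{Hom}(H,\Z)$ with $\Z^S$. The length of $\lambda_p$ can be made arbitrarily close to $\sqrt2\min(a,b)$.

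Let $i<j$ be visible with $p_i\neq p_j$. The straight segment from $p_i$ to $p_j$ is an arc of length at most $\sqrt2\,d(p_i,p_j)$. The region bounded by this segment, $\lambda_{p_i}$, $\lambda_{p_j}$ and $\partial Q$ contains exactly the marked points $p_{k_u}$ in the definition of $\Delta_{ij}$. Push the segment down into this region. It becomes a path which descends $\lambda_{p_i}$, then goes up $\lambda_q$, around $q$ and down again for each such point $q$ in turn, and finally ascends $\lambda_{p_j}$. An even point contributes nothing. An odd point contributes $2\lambda_q$ with the current sign, and then reverses the sign. So the value of $\xi$ on the segment is $\pm\Delta_{ij}(\xi)$.

It follows that every lattice point of $\frac1{200}P$ satisfies \eqref{eq:small}. By van der Corput's theorem \cite{vdC}, a symmetric convex body $K\subset\R^r$ contains at least $2^{-r}\vol(K)$ points of $\Z^r$. The Euclidean length of a tree edge is at least its length $d$ in the definition of $\tau_\rho$, and $d\geqslant(1+d)/2$. So Propositions \ref{prop:slack} and \ref{prop:volume} give
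\[
e_\rho\geqslant400^{-r}\cdot10^{-12r}\cdot2^{-r}\tau_\rho\geqslant c^r\tau_\rho.\qedhere
\]
\end{proof}

\begin{proposition}
There is an absolute constant $\kappa>0$ such that $e_\rho\geqslant\tau_\rho^\kappa$.
\end{proposition}

\begin{proof}
If $\tau_\rho\geqslant c^{-2r}$, then $e_\rho\geqslant\tau_\rho^{1/2}$ by Proposition \ref{prop:first}. So assume that $\tau_\rho<c^{-2r}$. It is enough to show that $e_\rho\geqslant2^{\kappa_1r-C}$ for absolute constants $\kappa_1,C>0$. Indeed, since $e_\rho\geqslant2$, this gives $e_\rho^{C+1}\geqslant2^{\kappa_1r}$.

Put $K=c^{-4}$. In an optimal tree, fewer than $r/2$ edges are longer than $K$. Rooting the tree at $\partial$, we see that at least $r/2$ marked points are within distance $K$ of another marked point or of $\partial$. So one of the following cases holds.

{\bf Case 1:} at least $r/4$ marked points are odd and satisfy $\min(a,b)\leqslant K$. A column contains at most $K$ such points. So we can choose $k\geqslant r/(12K)$ columns at mutual distance at least $3$, each containing an odd point. In each of them take the vertical ray starting at the highest odd point. These strands have odd weight. Lemma \ref{lem:strand} gives $2^k$ distinct elements of $E$, half of each sign. Hence $e_\rho\geqslant2^k$.

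{\bf Case 2:} at least $r/4$ marked points are even or within distance $K$ of another marked point. For each such $p$ there is a finite strand of positive even weight in the ball of radius $K$ about $p$. If $p$ is even, take $\{p\}$. Otherwise let $q$ be a nearest marked point. If $q$ is even, take $\{q\}$. If $q$ is odd, take the shortest path from $p$ to $q$ whose horizontal steps lie in the higher of their rows; it contains no other marked point.

Among these points $p$ we can select a fixed positive proportion with mutual distance at least $2K+3$. If there is no odd point, Lemma \ref{lem:strand} applied to their strands finishes the proof. Otherwise, note that if the strand of $p$ comes within distance $2$ of both $Z$ and $Z'$, then $d(p,(a_0,b_0))\leqslant K+3$. This excludes a bounded number of points. One of $Z,Z'$ is then at distance at least $3$ from at least half of the remaining strands. Apply Lemma \ref{lem:strand} to these $k\geqslant\kappa_1r-C$ strands together with that infinite strand. We obtain $2^{k+1}$ distinct elements of $E$, half of each sign.
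\end{proof}

\subsection{Proof of Corollary \ref{cor:growth}}
Fix $\rho$ and put $N=\sum_ia_ib_i$. We first show that
\begin{equation}\label{eq:tau}
\tau_\rho\leqslant\exp\bigl(4\sqrt{N(1+\log N)}\bigr).
\end{equation}
List $S$ as $q_1,\dots,q_r$, choosing each $q_j$ as far as possible from $\{\partial,q_1,\dots,q_{j-1}\}$, and let $d_j$ be this distance. Then $d_1\geqslant d_2\geqslant\cdots$. Joining each point to a nearest predecessor gives $\tau_\rho\leqslant\prod_j2d_j$.

The points $q_1,\dots,q_j$ have distance at least $d_j$ from each other and from $\partial$. So $(a,b)\mapsto(\lfloor a/d_j\rfloor,\lfloor b/d_j\rfloor)$ sends them to $j$ distinct pairs of positive integers. For $X\geqslant1$, at most $X(1+\log X)$ such pairs have product at most $X$. Hence at least $j/2$ of our pairs have product greater than $j/(2+2\log j)$, and
\[
N\geqslant\frac{d_j^2\,j^2}{4(1+\log j)} .
\]
Thus $2d_j\leqslant y/j$ with $y=4\sqrt{N(1+\log N)}$. So $\tau_\rho\leqslant y^r/r!\leqslant\exp(y)$, which is \eqref{eq:tau}. Only two self-dual irreducible $\rho$ are trivial on inertia, and $N\leqslant2n+1$ for each. This gives the upper bound.

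For the lower bound we may assume that $n$ is large. Take $\rho$ trivial, with $\delta=1$ for $SO(2n+1)$ and $\delta=0$ for the other groups. Mark all interior points of $\Lambda$ with $ab\leqslant X$. Their number is $r\asymp X\log X$, and their total dimension is at most $rX$. So we can choose $X\asymp\sqrt{n/\log n}$ such that this dimension is at most $2n$. Add copies of the block $(\rho,1+\delta,1)$ to obtain a parameter $\psi$ of $G$. Then $r\asymp\sqrt{n\log n}$ and $\tau(\psi)\geqslant2^r$. Theorem \ref{thm:size} gives $|\Pi_\psi|\geqslant2^{\kappa r-1}$. \qed

\appendix

\section{Examples}

\begin{example}
In \cite[Appendix B]{Xu}, the procedure is carried out for
\[
\psi=\rho\otimes\nu_{31}\otimes\nu_{45}\ \oplus\ \rho\otimes\nu_{13}\otimes\nu_5\ \oplus\ \rho\otimes\nu_{51}\otimes\nu_{31}.
\]
It leads to six systems of inequalities, whose solutions are counted by computer. In our notation the points $(A_i,B_i)$ are $(37,-7)$, $(8,4)$ and $(40,10)$. By Theorem \ref{thm:main}, $E$ consists of the triples of odd integers with
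\[
|\mu_1|\leqslant31,\qquad|\mu_2|\leqslant5,\qquad|\mu_3|\leqslant31,\qquad|\mu_1-2\mu_2+\mu_3|\leqslant20 .
\]
The other two inequalities follow from these. For fixed $\mu_2$, the number of solutions is $\sum_{|k-\mu_2|\leqslant10}(32-|k|)=562-\mu_2^2$. So $|E|=3302$. The map $\mu\mapsto-\mu$ reverses the sign $\varepsilon$. Hence $|\Pi_\psi|=1651$, in agreement with \cite{Xu}. Here $\tau(\psi)=6\cdot21\cdot32=4032$.
\end{example}

\begin{example}\label{ex:ice}
Let $G$ be odd orthogonal and let $\rho$ be trivial. Mark, each with multiplicity $2$, the $r=(k+1)^2$ points
\[
(A,B)=\bigl(k+\tfrac12+x,\ k+\tfrac12-y\bigr),\qquad0\leqslant x,y\leqslant k .
\]
All the $g_{uv}$ are trivial, and $E=E^+$. Since $b=1+x+y$, Theorem \ref{thm:main} identifies $\Pi_\psi$ with the set of functions on this square which change by $\pm1$ along each edge and take the value $\pm1$ at $x=y=0$. These are the height functions of ordinary square ice (cf.\ \cite{Li}). Those which equal $1+|x-y|$ on the border are the height matrices of the $k\times k$ alternating sign matrices. By \cite{Ze}, they account for exactly $\prod_{j=0}^{k-1}(3j+1)!/(k+j)!$ members of the packet.

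Here $\tau(\psi)=2^r$. Let $k$ be odd, and choose a spanning tree of the grid which contains three sides of each of $r/4$ disjoint unit squares. Only six of the eight choices of increments along these three sides can occur. Hence $|\Pi_\psi|\leqslant(3/4)^{r/4}\tau(\psi)$. So Theorem \ref{thm:size} fails if $c$ or $\kappa$ is taken sufficiently close to $1$.
\end{example}

\end{document}
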